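\documentclass{amsart}
\usepackage{amsmath, amssymb, url}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Esix}{\mathsf{E}_6}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[Perfect Delaunay polytopes by parity classes]{The seven dimensional perfect Delaunay polytopes by parity classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em Delaunay polytope} is the convex hull of the lattice points on a sphere with no lattice point inside. It is {\em perfect} when this sphere is the only quadric through its vertices. Dutour Sikiri\'c showed by a computer enumeration that there are just two perfect Delaunay polytopes of dimension $7$, the Gosset polytope $3_{21}$ and the Erdahl--Rybnikov polytope.

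We give a proof that can be checked by hand. It reduces the vertices modulo $2$ and uses no classification in lower dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $L\subset\RR^n$ be a lattice of rank $n$. Suppose that a sphere has no point of $L$ in its interior, and that the set $Z$ of points of $L$ on it affinely spans $\RR^n$. Then $P=\conv Z$ is a {\em Delaunay polytope}. It is {\em perfect} if similarities are the only affine bijections that take it to a Delaunay polytope.

Erdahl \cite{Erdahl} and Deza, Grishukhin and Laurent \cite{DGL} showed that the segment is the only example with $1\le n\le5$, and that the Gosset polytopes $2_{21}$ and $3_{21}$ are perfect. Deza and Dutour \cite{Hyp7} found by computer that $2_{21}$ is the only example with $n=6$. Erdahl and Rybnikov \cite{Supertopes} constructed a second example $ER_7$ with $n=7$, which has $35$ vertices. Dutour Sikiri\'c \cite{DS} then proved the following.

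\begin{theorem}\label{Main}
Up to similarity there are exactly two perfect Delaunay polytopes of dimension $7$, namely $3_{21}$ and $ER_7$.
\end{theorem}
\begin{proof} See Section \ref{SecSeven}. \end{proof}

Perfect Delaunay polytopes enter the description of the local maxima of the covering density \cite{DSV}. Theorem \ref{Main} has been used to classify the Delaunay simplices of dimension $7$ \cite{DS}, to find the extreme rays of the hypermetric cone on eight points \cite{Hyp8}, and recently in integer quadratic programming \cite{WXY}. We do not revisit these applications.

The proof in \cite{DS}, the only one we know of, is a recursive adjacency computation in the cone of quadratic functions that are nonnegative on $\ZZ^7$. Among other things it needs all facets of the cut polytope on eight points. The proof given here needs no computer. A perfect polytope has at least $35$ vertices, they are distinct modulo $2L$, and there are only $128$ classes. So many pairs of vertices have congruent differences, and two such pairs always produce a rectangle or a rectangular box. If there is a box, we project along it and count quadrics, which gives $3_{21}$. If there is none, we study the largest set of parallel pairs. This leads to a Schl\"afli double-six and then to $ER_7$.

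The starting point, Lemma \ref{Parity}, is a form of Voronoi's argument on the shortest vectors of a class modulo $2L$ \cite{Voronoi}. Parity classes, and cells that are parallelograms or cubes, are familiar tools in the theory of parallelohedra \cite{Ordine,Garber}. Lemma \ref{Quadric} is well known. Corollary \ref{Cor}(ii), and the fact that both polytopes have a section $2_{21}$, can be found in \cite{DER}. From the literature we use only the classical properties of the Gosset polytopes listed in Section \ref{SecExamples}.

Section \ref{SecParity} contains the two basic lemmas and Section \ref{SecExamples} gives coordinates for the polytopes. Section \ref{SecBox} treats the polytopes that contain a box. For the others, Section \ref{SecSix} finds a double-six and Section \ref{SecSeven} completes the classification.

\section{Delaunay polytopes and parity classes}\label{SecParity}

We shall move the origin freely, so the vertex set $Z$ lies in a translate $\Lambda$ of $L$. The function $f(x)=\|x-c\|^2-r^2$ of the circumscribed sphere is nonnegative on $\Lambda$, and its zeros in $\Lambda$ are the points of $Z$. A {\em quadratic function} is a polynomial of degree at most $2$. We write $x\equiv y$ for $x-y\in 2L$.

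\begin{lemma}\label{Quadric}
A Delaunay polytope is perfect if and only if every quadratic function that vanishes on $Z$ is a multiple of $f$.
\end{lemma}
\begin{proof}
Let $F$ vanish on $Z$. Then $|F|$ is bounded on $\Lambda$ by a multiple of $f$. So for small $\tau>0$ the function $f+\tau F$ defines an empty ellipsoid whose points in $\Lambda$ are those of $Z$. If $P$ is perfect, this ellipsoid is a sphere. Only one sphere contains $Z$, so $F$ is a multiple of $f$. Conversely, if $\phi(P)$ is a Delaunay polytope, pull its sphere back by $\phi$. The result is the sphere of $P$, so $\phi$ is a similarity.
\end{proof}

\begin{corollary}\label{Cor}
Let $P$ be perfect of dimension $7$.

(i) $|Z|\ge35$.

(ii) $Z$ is not contained in the union of two hyperplanes.

(iii) Let $K$ be a linear subspace of dimension $s\ge1$, for any choice of origin. The image of $Z$ in $\RR^7/K$ cannot be covered by $\binom{8-s}{2}$ sets of the form $\{y,-y\}$.
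\end{corollary}
\begin{proof}
The quadratic functions form a space of dimension $36$, and $f$ is not a product of two affine functions. The even quadratic functions on $\RR^7/K$ form a space of dimension $\binom{8-s}2+1$, and no nonzero one pulls back to a multiple of $f$.
\end{proof}

\begin{definition}
(i) A {\em $k$-box} is a subset of $Z$ of the form $\{x+\sum_{i\in I}v_i : I\subset\{1,\dots,k\}\}$ with nonzero vectors $v_i$, its {\em edges}.

(ii) Two pairs $\{x,x'\}$ and $\{y,y'\}$ are {\em parallel} if $x-x'=\pm(y-y')$, and {\em concentric} if $x+x'=y+y'$.
\end{definition}

A parallelogram inscribed in a sphere is a rectangle, so the edges of a box are mutually orthogonal.

\begin{lemma}\label{Parity}
(i) Distinct points of $Z$ are not congruent.

(ii) If $x,x',y,y'\in Z$ and $x-x'\equiv y-y'$, then $\frac12(x+x')\pm\frac12(y-y')$ and $\frac12(y+y')\pm\frac12(x-x')$ belong to $Z$.

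(iii) If moreover $\{x,x'\}$ and $\{y,y'\}$ are neither parallel nor concentric, these four points form a $3$-box together with $x,x',y,y'$.
\end{lemma}
\begin{proof}
(i) Their midpoint would be a point of $\Lambda$ inside the sphere.

(ii) Write the two pairs as $p\pm u$ and $q\pm w$. The points $p\pm w$ and $q\pm u$ lie in $\Lambda$. Since $f(p+u)+f(p-u)=2f(p)+2\|u\|^2$, the values of $f$ at these four points have the same sum as its values at $x,x',y,y'$. That sum is $0$, so all four values vanish.

(iii) The edges are $u+w$, $u-w$ and $q-p$.
\end{proof}

\section{The polytopes $2_{21}$, $3_{21}$ and $ER_7$}\label{SecExamples}

Let $e_1,\dots,e_6,v\in\RR^6$ satisfy $\|e_i\|^2=\frac56$, $e_i\cdot e_j=-\frac16$ for $i\ne j$, $e_i\cdot v=0$ and $\|v\|^2=2$. Then $\sum e_i=0$. The $27$ vertices of $2_{21}$ form the set
\begin{equation}\label{Omega}
\Omega=\{e_i\pm\tfrac12v\}\cup\{-e_i-e_j : i<j\}.
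\end{equation}
The following facts are classical \cite{Coxeter,CS}. The differences of points of $\Omega$ generate the root lattice $\Esix$. The set $\Omega$ consists of the shortest vectors, of norm $\frac43$, of a coset $\Lambda_0$ of $\Esix$, and $\Lambda_0+\Lambda_0=-\Lambda_0$. Furthermore:
\begin{enumerate}
\item[(S1)] The $351$ pairs in $\Omega$ fall into $63$ families. There are $36$ families of six parallel pairs, whose difference is a root. There are $27$ families of five concentric pairs $\{x,x'\}$, with $\|x-x'\|^2=4$ and $x+x'\in-\Omega$.
\item[(S2)] The isometry group of $\Omega$ is transitive on the $72$ roots.
\end{enumerate}
Only two distances occur in $\Omega$, so it contains no $3$-box. By Lemma \ref{Parity} the $63$ families therefore correspond, by taking differences, to the $63$ nonzero classes of $\Esix/2\Esix$. The pairs of one family are disjoint.

If $u_1,\dots,u_6$ are orthonormal and $v$ is orthogonal to them with $\|v\|^2=2$, the $56$ vertices of $3_{21}$ are
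\begin{equation}\label{Gosset}
\pm u_j\pm\tfrac12v,\qquad \tfrac12(\pm u_1\pm\dots\pm u_6)\ \text{ with an even number of minus signs.}
\end{equation}
Both $2_{21}$ and $3_{21}$ are perfect Delaunay polytopes \cite{Erdahl,DGL}.

Finally, consider the following $35$ points $(x,h)$ of $\RR^6\times\RR$:
\begin{equation}\label{ER}
(\Omega\times\{0\})\ \cup\ \{(-e_i,1) : 1\le i\le6\}\ \cup\ \{(\pm\tfrac12v,-1)\}.
\end{equation}

\begin{proposition}\label{Exists}
The set \eqref{ER} is affinely equivalent to the vertex set of a perfect Delaunay polytope.
\end{proposition}
\begin{proof}
The cosets $\Lambda_{-1}=\frac12v+\Esix$, $\Lambda_0$ and $\Lambda_1=-e_1+\Esix$ satisfy $\Lambda_1+\Lambda_{-1}=\Lambda_0+\Lambda_0$. So they are the layers $h=-1,0,1$ of an affine lattice. Put
\[
F(x,h)=\|x\|^2+\tfrac23h^2-\tfrac16h-\tfrac43 .
\]
This is positive for integers $|h|\ge2$. On the three layers it equals $\|x\|^2$ minus $\frac12$, $\frac43$ and $\frac56$ respectively. If $x\in\Lambda_{-1}$, then $2x\in v+2\Esix$, so $\|x\|^2\ge\frac12$, with equality only for $x=\pm\frac12v$. If $x\in\Lambda_1$, then $x\pm\frac12v\in-\Lambda_0$, so $2\|x\|^2+1\ge\frac83$, with equality only for $x=-e_i$. Hence $F$ defines an empty ellipsoid whose lattice points are \eqref{ER}.

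Since $2_{21}$ is perfect, a quadratic function vanishing on \eqref{ER} has the form $\lambda F+h\ell$ with $\ell$ affine. The eight points with $h\neq0$ are affinely independent, so $\ell=0$.
\end{proof}

From now on $Z$ is the vertex set of a perfect Delaunay polytope of dimension $7$.

\section{Polytopes containing a box}\label{SecBox}

\begin{proposition}\label{PropBox}
If $Z$ contains a $3$-box, it is affinely equivalent to \eqref{Gosset}.
\end{proposition}

The proof occupies this section.

\subsection{Projection along a box}
Let $B$ be a $k$-box with $k\ge3$ as large as possible, and put the origin at its center. Thus $B=\{\frac12\sum\pm v_i\}$ and $\Lambda=-\Lambda$. Write
\[
z=\sum_{i=1}^k\xi_i(z)v_i+\pi(z),
\]
where $\pi$ is the orthogonal projection onto the orthogonal complement of the $v_i$. The center $c$ lies in this complement, so $f=\sum\|v_i\|^2\xi_i^2+g\circ\pi$ with $g$ a strictly convex quadratic function.

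The only points of $\Lambda$ in $\conv B$ are those of $B$, so $L\cap\ker\pi=\sum\ZZ v_i$. The lattice $M=\pi(L)=\pi(\Lambda)$ has rank $7-k$. A vector $l\in L$ has $\pi(l)\in2M$ exactly when $l$ is congruent to a sum of some of the $v_i$. A bar will denote reduction modulo $2M$.

Put $Y=\pi(Z)$. On $Z$ we have $|\xi_i|\le\frac12$, because $f(z\pm v_i)\ge0$. Two points of $Z$ with the same projection can differ only in the signs of coordinates $\xi_i=\pm\frac12$, and all these sign changes preserve $Z$. Let $Y_i\subset Y$ be the projection of $\{z\in Z:|\xi_i(z)|=\frac12\}$. We have
\begin{equation}\label{gmin}
g(y)>g(0)\quad\text{for } y\in Y\setminus\{0\},
\end{equation}
since otherwise the fiber over $y$ would be a translate of $B$, giving a $(k+1)$-box.

Put $C=Z\cap(-Z)$ and $W=\pi(C)$. The center $c$ is orthogonal to $C$, so $Z\cap\Span C=C$. In particular $Z=-Z$ if $W$ has rank $7-k$. Call a class of $M/2M$ {\em empty} if it is not in $\overline Y$, and define
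\[
\varepsilon=2^{7-k}-|\overline Y|,\qquad \omega=|\overline W|-1,\qquad \delta=\sum_{i=1}^k(7-k-\dim\Span Y_i).
\]

\subsection{Counting quadrics}

\begin{lemma}\label{Count}
We have $k=3$ and $\omega\ge1+\varepsilon+\delta$. If $Z=-Z$, then $\varepsilon+\delta\le3$.
\end{lemma}
\begin{proof}
Consider the functions
\[
F=\sum\lambda_i(\xi_i^2-\tfrac14)+\sum\xi_i\cdot(b_i\circ\pi)+G\circ\pi,
\]
where $b_i$ is a linear form vanishing on $Y_i$ and $G$ is a quadratic function with $G(0)=0$. They form a space of dimension $k+\delta+\binom{9-k}2-1$. Each $F$ is constant on the fibers of $Z\to Y$, so it defines a function $F_*$ on $Y$, with $F_*(0)=0$.

In each class $\eta\in\overline Y$ choose a point $y_\eta\in Y$ at which $g$ is least. Impose that $F_*(y_\eta)=0$, and also that $F_*(-y_\eta)=0$ whenever $-y_\eta\in W$. These are at most $|\overline Y|-1+\omega$ linear conditions. We claim that they force $F_*=0$.

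Otherwise take $y\in Y$ with $F_*(y)\ne0$ and $g(y)$ least. Let $y'$ be the chosen point of its class, and let $p+u$ and $p-u$ be points of $Z$ over $y$ and $y'$. Then $2u\equiv\sum_{i\in I}v_i$ for some $I$. Put $s=\frac12\sum_{i\in I}v_i$ and $q=\frac12\sum_{i\notin I}v_i$, so that $\pm q\pm s\in B$. By Lemma \ref{Parity} the points $p\pm s$ and $\pm q\pm u$ lie in $Z$. Hence $y''=\frac12(y+y')$ lies in $Y$ and $w=\frac12(y-y')$ lies in $W$. The expression $F(p+u)+F(p-u)-F(p+s)-F(p-s)$ does not change when $p$ is replaced by $q$, so
\begin{equation}\label{Rel}
F_*(y)+F_*(y')-2F_*(y'')=F_*(w)+F_*(-w)-2F_*(0).
\end{equation}
The same identity holds for $g$. Also $g(w)=g(-w)$, since $f$ vanishes at $\pm(q+u)$.

Clearly $y\ne y'$. Moreover $y\ne-y'$, for otherwise $-y'=w\in W$ and $F_*(y)=0$ was imposed. So $y''\neq0$. Strict convexity gives $g(y'')<g(y)$, and \eqref{gmin} together with \eqref{Rel} for $g$ gives $g(\pm w)<g(y)$. Thus $F_*$ vanishes at $y'$, $y''$, $\pm w$ and $0$. Then \eqref{Rel} gives $F_*(y)=0$, a contradiction. This proves the claim.

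By Lemma \ref{Quadric} the solutions form a space of dimension at most $1$, so
\begin{equation}\label{Ineq1}
|\overline Y|+\omega\ge k+\delta+\tbinom{9-k}2-1 .
\end{equation}
If $Z=-Z$, we take only homogeneous $G$ of degree $2$. Then $F_*$ is even, the conditions at $-y_\eta$ are redundant, and
\begin{equation}\label{Ineq2}
|\overline Y|\ge k+\delta+\tbinom{8-k}2 .
\end{equation}

Recall that $\omega<|\overline Y|\le2^{7-k}$. For $k=5,6,7$ the left side of \eqref{Ineq1} is at most $7,3,1$ and the right side is at least $10,8,7$. For $k=4$, \eqref{Ineq1} gives $\omega\ge5$. Then $W$ has rank $3$, so $Z=-Z$, and \eqref{Ineq2} gives $8\ge10$. Hence $k=3$, and \eqref{Ineq1} and \eqref{Ineq2} become the stated inequalities.
\end{proof}

\subsection{Central symmetry}
Now $M/2M$ has $16$ elements and $Z$ contains no $4$-box.

\begin{lemma}\label{Closure}
Let $y_1,y_2\in Y_i$ and $y\in Y$ satisfy $\bar y=\bar y_1+\bar y_2$. Then $y\in Y_i$ and $y=\pm y_1\pm y_2$.
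\end{lemma}
\begin{proof}
Choose $a,b\in Z$ over $y_1,y_2$ with $a+v_i,b+v_i\in Z$, and choose $z\in Z$ over $y$. There is $x\in B$ with $z-x\equiv a-b$. By Lemma \ref{Parity}, the points $\frac12(a+b)\pm\frac12(z-x)$ and their translates by $v_i$ lie in $Z$. So $z-x$ is orthogonal to $v_i$. Thus $\xi_i(z)=\xi_i(x)=\pm\frac12$, and $y\in Y_i$.

After subtracting $v_i$ from both $z$ and $x$ if necessary, we have $z+v_i,x+v_i\in Z$. If $\{z,x\}$ and $\{a,b\}$ were neither parallel nor concentric, the $3$-box of Lemma \ref{Parity} and its translate by $v_i$ would form a $4$-box. Hence $y=\pm y_1\pm y_2$.
\end{proof}

We may take $y_1$ or $y_2$ to be $0$ here. Consequently, linearly independent points of $Y_i$ have distinct nonzero classes, no three of which sum to zero.

\begin{lemma}\label{Rank4}
If $Y_i$ contains linearly independent points $y_1,\dots,y_4$, then $\varepsilon\ge3$. If $\varepsilon=3$, then $Y_i\subset\{0,\pm y_1,\dots,\pm y_4\}$.
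\end{lemma}
\begin{proof}
Suppose first that $\overline Y_i$ contains a basis of $M/2M$. This basis makes $M/2M$ into the graph of the $4$-cube. By Lemma \ref{Closure} no edge joins $\overline Y_i$ to $\overline Y\setminus\overline Y_i$. The latter set is not empty, since otherwise $Y=Y_i$ and $Z$ would lie in the two hyperplanes $\xi_i=\pm\frac12$. The $4$-cube is $4$-connected, so $\varepsilon\ge4$.

Otherwise $\bar y_1+\dots+\bar y_4=0$, and $\overline Y_i$ lies in the $3$-dimensional span of the $\bar y_j$. The three other nonzero classes of this span have the form $\bar y_1+\bar y_2=\bar y_3+\bar y_4$. They are empty, since Lemma \ref{Closure} would give $\pm y_1\pm y_2=\pm y_3\pm y_4$. So $\varepsilon\ge3$, and Lemma \ref{Closure} gives the stated inclusion.
\end{proof}

\begin{lemma}\label{Symmetric}
$Z=-Z$.
\end{lemma}
\begin{proof}
Either some $Y_i$ has rank $4$ and $\varepsilon\ge3$, or else $\delta\ge3$. So $\omega\ge4$ by Lemma \ref{Count}. Suppose that $Z\ne-Z$. Then $W$ has rank $3$. Let $h:M\to\ZZ$ be a surjective linear form vanishing on $W$. It splits $M/2M$ into $8$ even and $8$ odd classes. We first show that
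\begin{equation}\label{Height}
y,y'\in Y\ \text{ and }\ \bar y-\bar y'\in\overline W\quad\Longrightarrow\quad h(y)=h(y').
\end{equation}
Indeed, for $z,z'\in Z$ over $y,y'$ there are $x\in C$ and $x'\in B$ with $z-z'\equiv x-x'$. Apply Lemma \ref{Parity} to $\{x,x'\}$ and to $\{-x',-x\}$. The four points $\pm\frac12(x+x')\pm\frac12(z-z')$ lie in $Z$, hence in $C$, and \eqref{Height} follows.

Since $|\overline W|\ge5$, every even class is a sum of two classes of $\overline W$. By \eqref{Height}, a point of $Y$ in an even class has $h=0$, so it lies in $W$. Thus $7-\omega$ even classes are empty.

By Corollary \ref{Cor}(ii), there are $y,y'\in Y$ at which $h$ takes different nonzero values, and these values must be odd. The sets $\bar y+\overline W$ and $\bar y'+\overline W$ share at least $2(\omega+1)-8$ odd classes, and by \eqref{Height} these are empty. Altogether $\varepsilon\ge\omega+1$, against Lemma \ref{Count}.
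\end{proof}

\subsection{Identification of $3_{21}$}
We now have $\varepsilon+\delta\le3$. Observe that $Y_i\cap Y_j=\{0\}$ for $i\ne j$. For if $0\ne y\in Y_1\cap Y_2$, then $Z$ contains a rectangle $p\pm\frac12v_1\pm\frac12v_2$ over $y$, and this rectangle, its opposite and $B$ form a $4$-box. By Lemma \ref{Closure}, also $\overline Y_i\cap\overline Y_j=\{0\}$.

If no $Y_i$ had rank $4$, then $\varepsilon=0$ and all three would have rank $3$. By Lemma \ref{Closure}, $\overline Y_1$ and $\overline Y_2$ would be subspaces of dimension at least $3$, and they would share a nonzero class. So some $Y_i$ has rank $4$, whence $\varepsilon=3$ and $\delta=0$. By Lemma \ref{Rank4}, each $Y_i$ consists of $0$ and four independent pairs $\pm y$. These twelve pairs fill the twelve nonzero classes of $\overline Y$, so $Y=Y_1\cup Y_2\cup Y_3$. We conclude that $|Z|=8+24\cdot2=56$, and that
\begin{equation}\label{Moves}
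\text{for every $z\in Z$, one of the points $z\pm v_1$, $z\pm v_2$, $z\pm v_3$ is in $Z$.}
\end{equation}
The same holds for the edges of any $3$-box in $Z$, as $B$ was an arbitrary one.

Put $v=v_1$. The points of $Z$ over $Y_1$ are $24$ points $\pm u_j\pm\frac12v$, where $u_1,\dots,u_6$ is a basis of $v^\perp$. Let $T$ be the set of the other $32$ points. For $j\ne l$ the points $\pm u_j\pm\frac12v$ and $\pm u_l\pm\frac12v$ form a $3$-box with edges $v$ and $u_j\pm u_l$. By \eqref{Moves}, from any $t\in T$ we can therefore move to a point of $T$ of the form $t\pm u_j\pm u_l$.

Fix $t_0\in T$. Such moves reach points $t_0+\sum n_ju_j$ for which $(n_j)\bmod2$ is any of the $32$ vectors of even weight. So they reach all of $T$, and a point of $T$ is determined by this vector. Two points of $T$ whose $n_j$ have the same parity are then joined by moves that do not involve $j$. Hence the $u_j$-coordinate takes just two values on $T$, and they differ by $1$. The $v$-coordinate is constant on $T$. Since $T=-T$, these coordinates are $\pm\frac12$ and $0$. Replacing $u_1$ by $-u_1$ if necessary, we obtain \eqref{Gosset}. This proves Proposition \ref{PropBox}. \qed

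\section{Existence of a double-six}\label{SecSix}

In this section $Z$ contains no $3$-box, and the origin is a point of $\Lambda$.

\subsection{Prisms}
Sort the pairs of distinct points of $Z$ by the class of their difference in $L/2L$. By Lemma \ref{Parity}, two pairs of the same class are either parallel or concentric, and they cannot be both. Both relations are transitive. So the pairs of a class are all parallel or all concentric.

For $0\neq v\in L$ put $Z_v=\{a\in Z:a+v\in Z\}$.

\begin{lemma}\label{Five}
There is a vector $v$ with $|Z_v|\ge5$.
\end{lemma}
\begin{proof}
Let $r$ denote the number of pairs in a nonzero class. Let $\sum'$ run over the classes whose pairs are parallel, including those with $r\le1$, and let $\sum''$ run over the others. A rectangle has two couples of parallel sides and one couple of diagonals, so $\sum'\binom r2=2\sum''\binom r2$. Hence
\[
595\le\tbinom{|Z|}2=\sum\nolimits'\Bigl(r+\tfrac1{12}\tbinom r2\Bigr)+\sum\nolimits''\Bigl(r-\tfrac16\tbinom r2\Bigr).
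\]
A term of the second sum equals $r(13-r)/12\le\frac72$. If $r\le4$ throughout the first sum, its terms are at most $\frac92$. But $127\cdot\frac92<595$.
\end{proof}

Given $v$ with $|Z_v|\ge2$, we call $Z_v\cup(Z_v+v)$ the {\em prism} and write $T$ for the rest of $Z$. From now on $\bar z$ is the class of $z$ modulo $2L+\ZZ v$. There are $64$ such classes.

\begin{lemma}\label{Prism}
(i) The points of $Z_v\cup T$ have distinct classes.

(ii) Let $a\ne b$ lie in $Z_v$, and let $t,t'\in Z$ satisfy $\bar t-\bar t'=\bar a-\bar b$. Then
\[
t-t'=\pm(a-b)\ \text{ if } t-t'\equiv a-b,\qquad t+t'=a+b+v\ \text{ otherwise.}
\]

(iii) No point of $Z$ has class $\bar a+\bar b+\bar d$ with $a,b,d$ distinct points of $Z_v$.
\end{lemma}
\begin{proof}
(i) All pairs in the class of $v$ are parallel.

(ii) The pairs $\{a,b\}$ and $\{a+v,b+v\}$ are parallel, while $\{a+v,b\}$ and $\{a,b+v\}$ are concentric.

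(iii) Let $t$ be such a point, and apply (ii) with $t'=d$ and with $t'=d+v$. Each alternative occurs once. Subtracting the two equations gives $2d=a+b\pm(a-b)$, so $d=a$ or $d=b$.
\end{proof}

\begin{definition}
A vector $v$ is a {\em double-six vector} if $Z_v$ contains six points whose classes sum to zero.
\end{definition}

\begin{proposition}\label{PropSix}
There is a double-six vector.
\end{proposition}

For the rest of the section we suppose that there is none. Choose $v$ with $m=|Z_v|$ as large as possible, and write $Z_v=\{a_1,\dots,a_m\}$.

\subsection{A graph on the remaining vertices}
The classes $\bar a_i$ are affinely independent. Indeed, a minimal dependence has an even number of terms, at most $8$. Lemma \ref{Prism} and our assumption exclude $2$, $4$ and $6$ terms. With $8$ terms, the eight classes and their $56$ triple sums would be all $64$ classes. Then $T$ would be empty, against Corollary \ref{Cor}(ii). Thus $5\le m\le7$ and $|T|\ge35-2m$.

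The cosets of the span of the $\bar a_i-\bar a_j$ will be called {\em blocks}. There are $2^{7-m}$ of them. In the block that contains the $\bar a_i$, the class of a point of $T$ is a sum of five or seven of the $\bar a_i$, by Lemma \ref{Prism}.

Choose a base point $t_0\in L$ in each block. A point $t\in T$ of that block has a unique expression
\[
t\equiv t_0+\sum_{i\in x(t)}a_i+\chi(t)v,
\]
where the {\em label} $x(t)$ is an even subset of $\{1,\dots,m\}$ and the {\em color} $\chi(t)$ is $0$ or $1$. Distinct points of $T$ in a block have distinct labels. Join two of them by an edge of {\em direction} $ij$ if the symmetric difference of their labels is $\{i,j\}$. Call the edge {\em straight} if its ends have the same color. By Lemma \ref{Prism}(ii), $t-t'=\pm(a_i-a_j)$ on a straight edge, and $t+t'=a_i+a_j+v$ on any other edge.

\begin{lemma}\label{Graph}
(i) There are at most $m-2$ straight edges of each direction.

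(ii) The graph $T$ has at least $\binom{9-m}2$ components.

(iii) Let $\Gamma\subset T$ be connected. Suppose that for each $l$ both $\{t\in\Gamma:l\in x(t)\}$ and $\{t\in\Gamma:l\notin x(t)\}$ are connected. Then there are a set $J\subset\{1,\dots,m\}$ and a constant $\kappa$ with $|x(t)\triangle J|=\kappa+(-1)^{\chi(t)}$ for all $t\in\Gamma$.
\end{lemma}
\begin{proof}
(i) The set $Z_{a_i-a_j}$ contains $a_j$, $a_j+v$ and one end of each straight edge of direction $ij$. It has at most $m$ elements.

(ii) Move the origin to $a_1+\frac12v$, and let $K$ be the real span of the $a_i-a_j$, of dimension $m-1$. In $\RR^7/K$ the prism maps into one set $\{y,-y\}$, and so does each component of $T$. Apply Corollary \ref{Cor}(iii).

(iii) Let $\hat z=(1,z\bmod\RR v)\in\RR\times(\RR^7/\RR v)$, and put $t^*=(-1)^{\chi(t)}\hat t$. The $\hat a_l$ are linearly independent, because $v$ and the $a_l-a_1$ with $l>1$ are independent modulo $2L$. Along an edge of direction $ij$ the vector $t^*$ changes by $\pm\hat a_i\pm\hat a_j$. So on $\Gamma$ we have $t^*=\mathrm{const}+\sum n_l(t)\hat a_l$. The coefficient $n_l$ is constant on each of the two given sets, and its two values differ by $1$. Hence, for a suitable $J$,
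\[
t^*=\mathrm{const}+\sum_{l\in x(t)\triangle J}\hat a_l .
\]
Now compare first coordinates.
\end{proof}

\subsection{Proof of Proposition \ref{PropSix}}
We reach a contradiction for each value of $m$.

\smallskip
{\em The case $m=7$.} Take $t_0=a_1+\dots+a_7$. The possible labels are $\emptyset$ and the $21$ pairs, and $|T|\ge21$. So $T$ contains a point $t_{ij}$ with label $\{i,j\}$ for all pairs but at most one. Lemma \ref{Graph}(iii) applies to the set of these points. Choose two indices $i,j$ outside the missing pair, both in $J$ or both not in $J$. Then $t_{il}t_{jl}$ is a straight edge for each of the five other indices $l$.

The five classes $\bar t_{il}$ sum to $\bar a_j$. So the sum of the five points $t_{il}$ is congruent to $a_j$ or to $a_j+v$. Both these points lie in $Z_{a_i-a_j}$, as does one end of each of the five edges. Hence $a_i-a_j$ is a double-six vector, a contradiction.

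\smallskip
{\em The case $m=6$.} The part $T_0$ of $T$ in the block of the $\bar a_i$ consists of at most six points $q_i$, with $\bar q_i=\sum_{l\ne i}\bar a_l$. Any two of them are joined, the edge $q_iq_j$ having direction $ij$. The part $T_1$ in the other block has at least $17$ points, and it is disconnected by Lemma \ref{Graph}(ii). Write $T_1=A\cup A'$ with $A\neq\emptyset$, $|A'|\ge9$ and no edges between $A$ and $A'$.

Among the $32$ even subsets of a $6$-set, a clique has at most $6$ members and each member has $16$ non-neighbors. Two members have $10$, $6$ or $0$ common non-neighbors, according as their symmetric difference has size $2$, $4$ or $6$. As $A'$ is not a clique, $|A|\le6$. Then $|A'|\ge11$, which forces $|A|=1$. It follows that $|A'|=16$ and $|T_0|=6$.

For a suitable base point the label of $A$ is $\{1,\dots,6\}$. Then $A'$ contains a point $t_{ij}$ with label $\{i,j\}$ for each of the $15$ pairs, and Lemma \ref{Graph}(iii) applies to these points. Choose three indices, all in $J$ or all not in $J$. For two of them, say $i$ and $j$, the points $q_i$ and $q_j$ have the same color. Then $q_iq_j$ and the four edges $t_{il}t_{jl}$ are five straight edges of direction $ij$, against Lemma \ref{Graph}(i).

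\smallskip
{\em The case $m=5$.} Here $|T|\ge25$, the graph has at least $6$ components, and it has at most $30$ straight edges. The block of the $\bar a_i$ contains at most one point of $T$.

Among the $16$ even subsets of a $5$-set, the non-neighbors of a member form a clique of size $5$, and two adjacent members have two common non-neighbors. So if the part of $T$ in a block is disconnected, it consists of exactly two cliques, of sizes $2$ and $2$, or of sizes $1$ and at most $5$. To reach six components, at least two of the three other blocks must be disconnected. Two such blocks have at most $6$ points each. So the part $\Gamma$ of $T$ in the third block has at least $12$ points, and it is connected.

Each set in the hypothesis of Lemma \ref{Graph}(iii) contains at least $4$ of its $8$ possible labels. Each of these labels is adjacent to all the other seven but one, so the hypothesis holds. After replacing $J$ by its complement if necessary, the sets $x(t)\triangle J$ have sizes $0$ and $2$, or sizes $2$ and $4$. As $|\Gamma|\ge12$, the sizes are $2$ and $4$, and $|\Gamma|=15-p$ with $0\le p\le3$. An edge of $\Gamma$ is straight when it joins sets of equal size.

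On all $15$ sets there are $40$ such edges. The ten $2$-sets have degree $6$ and the five $4$-sets have degree $4$. Among any three $2$-sets, two are adjacent. So $\Gamma$ has at least $34$ straight edges if $p\le1$, at least $28$ if $p=2$, and at least $23$ if $p=3$.

The two disconnected blocks contain at least $9+p$ points. So one of them has $6$ points if $p=2$, and both do if $p=3$. Such a block contains a clique of size $5$, and with two colors this clique has at least $4$ straight edges. The total is at least $34$, $32$ or $31$ respectively, which is more than $30$. \qed

\section{Perfect Delaunay polytopes in dimension $7$}\label{SecSeven}

We continue to assume that $Z$ contains no $3$-box. Let $v$ be a double-six vector, and let $a_1,\dots,a_6\in Z_v$ have classes summing to zero. By Lemma \ref{Prism} any five of these classes are affinely independent. So the $15$ vectors $\bar a_i-\bar a_j$ are the nonzero vectors of a $4$-dimensional space. Its four cosets are again called blocks.

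The first block consists of the $\bar a_i$ and their triple sums. By Lemma \ref{Prism} it contains only the $12$ points $a_i$, $a_i+v$ of $Z$. The other three blocks thus contain at least $23$ points of $Z$, and one of them contains at least $8$. If one of the three contains a point $b\in Z_v$, then by Lemma \ref{Prism} its only points of $Z$ are $b$ and $b+v$.

Move the origin to the centroid of the $12$ points and put $e_i=a_i+\frac12v$, so that $\sum e_i=0$. In a block that does not meet $Z_v$, any two points $t,t'$ of $Z$ satisfy $\bar t-\bar t'=\bar a_i-\bar a_j$ for a unique pair $ij$, their {\em direction}. By Lemma \ref{Prism}(ii),
\begin{equation}\label{TwoKinds}
t-t'=\pm(e_i-e_j)\qquad\text{or}\qquad t+t'=e_i+e_j .
\end{equation}

\begin{lemma}\label{Block}
The points $e_1,\dots,e_6$ are affinely independent. If a block other than the first contains at least $7$ points of $Z$, they all have the form $-e_i-e_j$ with $i\neq j$.
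\end{lemma}
\begin{proof}
If the $e_i$ were affinely dependent, their span $K$ would have dimension $4$. In $\RR^7/K$ the points of $Z$ in the first block map into one set $\{y,-y\}$. By \eqref{TwoKinds}, so do those in any block that does not meet $Z_v$, and there is such a block. Each remaining block needs at most two such sets. This gives at most $6$ sets, against Corollary \ref{Cor}(iii).

Let $t$ be one of at least $7$ points in a block. The directions from $t$ to the others are at least six distinct pairs, so two of them are disjoint. Say $t,t'$ have direction $12$ and $t,t''$ have direction $34$. Then $t',t''$ have direction $56$. Consider the three equations \eqref{TwoKinds} for this triangle. If an even number of them are of the second kind, eliminating $t,t',t''$ gives $\sum\pm e_i=0$ with three plus signs. This contradicts affine independence. So the number is odd, and eliminating $t',t''$ gives $2t=\sum\pm e_i$ with exactly two minus signs. Since $\sum e_i=0$, this says that $t=-e_i-e_j$.
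\end{proof}

\begin{proposition}\label{PropER}
If $Z$ contains no $3$-box, it is affinely equivalent to \eqref{ER}.
\end{proposition}
\begin{proof}
The vector $v$ is orthogonal to the $e_i$. By Lemma \ref{Block} we can therefore choose linear coordinates $(x,h)\in\RR^6\times\RR$ in which the $e_i$ and $v$ are the vectors of Section \ref{SecExamples}, in the hyperplane $h=0$. From here on, norms refer to these coordinates.

Some point $-e_i-e_j$ lies in $Z$. So all $15$ of them lie in $\Lambda$, in one and the same block, and $\Omega\subset\Lambda$. Let $O$ be the part of $Z$ in the two blocks that do not meet $\Omega$. By Lemma \ref{Block}, $|O|\le12$ and $Z\setminus O\subset\Omega$. Since $|Z|\ge35$, we have $|O|\ge8$, and at most four points of $\Omega$ are missing from $Z$. So each family in (S1) keeps at least one pair in $Z$, and each root family keeps at least two.

Modulo $2L$, the set $\Omega$ affinely spans the union of its two blocks, which is a hyperplane of $\Lambda/2L$. This has two consequences. First, the points of $\Lambda$ with $h=0$ form an affine lattice of rank $6$ containing $\Omega$, so they all reduce into this hyperplane. Thus $h\ne0$ on $O$. Second, $\Esix/2\Esix$ maps isomorphically onto the direction space of the hyperplane. So the difference of any two points of $O$ is congruent to the difference of a pair in $Z\cap\Omega$.

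These two pairs are parallel or concentric. Hence $|h|$ is constant on $O$, and we scale it to be $1$. Write $O=O_+\cup O_-$ according to the sign of $h$. By Corollary \ref{Cor}(ii) both parts are nonempty. A pair with one point in each part must be concentric with the corresponding pair in $Z\cap\Omega$. That pair is not in a root family, because the class of a root contains two parallel pairs of $Z$. By (S1),
\begin{equation}\label{Sum}
O_++O_-\subset-\Omega .
\end{equation}
Put $p=|O_+|$ and $q=|O_-|$. We may assume $p\ge q$. The shears $(x,h)\mapsto(x+hw,h)$ fix $\Omega$ and $O_++O_-$.

Suppose that $q=1$. After a shear $O_-=\{(0,-1)\}$, and then $O_+\subset(-\Omega)\times\{1\}$. The function $\|x\|^2+\frac23h(h-1)-\frac43$ vanishes on $Z$, so it is a multiple of $f$. It also vanishes on all of $(-\Omega)\times\{1\}$, which is contained in $\Lambda$. This gives $p=27$, which is too large.

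So $q\ge2$. By \eqref{Sum}, the difference of two points of $O_+$, or of two points of $O_-$, is the difference of at least two pairs in $\Omega$. By (S1) it is a root. Thus $O_+$ and $O_-$ are the vertex sets of regular simplices with edge length $\sqrt2$. These simplices are orthogonal, because $O_++O_-$ lies on a sphere. Hence $(p-1)+(q-1)\le6$. It follows that $p+q=8$ and $\Omega\subset Z$, and that $O_++O_-$ affinely spans $\RR^6$. Comparing its squared circumradius with that of $\Omega$, we get
\[
\Bigl(1-\frac1p\Bigr)+\Bigl(1-\frac1q\Bigr)=\frac43 .
\]
So $pq=12$, that is, $p=6$ and $q=2$.

Therefore $-(O_++O_-)$ is the union of the six pairs of a root family. By (S2) we may assume that it is $\{e_i\pm\frac12v\}$. After a shear, $O_-=\{(\pm\frac12v,-1)\}$ and $O_+=\{(-e_i,1):1\le i\le 6\}$. This is \eqref{ER}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Propositions \ref{PropBox} and \ref{PropER}, the vertex set of a perfect Delaunay polytope of dimension $7$ is affinely equivalent to \eqref{Gosset} or to \eqref{ER}. Both occur, by Section \ref{SecExamples}. By the definition of perfection, affinely equivalent perfect Delaunay polytopes are similar. So there are exactly two similarity classes. The first is that of $3_{21}$. The second is the only one with $35$ vertices, so it is that of $ER_7$.
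\end{proof}

\end{document}
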